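\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Chains and trees of chaotic cavities]{Chains and trees of chaotic cavities:\\ exact transmission laws and the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study networks of independent Haar distributed scattering matrices joined by multichannel contacts. For a chain with arbitrary channel numbers we find the joint law of the transmission eigenvalues. It does not depend on the order of the contacts, and in the unitary class it is determinantal with an explicit kernel. For a regular tree in the unitary class, with any number of channels and any contact transparencies, we locate the metal--insulator transition exactly. We also prove the essential singularity predicted for granular metals by Efetov and Zirnbauer. Near the transition the typical conductance is $e^{-\pi/\omega}$ and the mean conductance is $e^{-\pi/(2\omega)}$, both up to bounded factors, where $\omega$ is explicit and vanishes as the square root of the distance to the critical point.
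\end{abstract}
\maketitle

\section{Introduction}

In the random matrix theory of quantum transport a chaotic cavity is a scattering matrix from one of Dyson's circular ensembles. Its transmission eigenvalues form a Jacobi ensemble, as was found by Baranger, Mello \cite{BM} and Jalabert, Pichard, Beenakker \cite{JPB}; the review \cite{Been} describes the background. Extended conductors are modeled by joining many independent cavities. This paper concerns the two basic geometries, chains and trees.

Chains of cavities go back to Iida, Weidenm\"uller, and Zuk \cite{IWZ}. They have mostly been studied when the numbers of channels are large, for instance by Zirnbauer \cite{Zir92} and by Vanevi\'c, Belzig \cite{VB}. For a homogeneous wire in the diffusion limit, the law of the transmission eigenvalues in the unitary class was found by Beenakker, Rejaei \cite{BR}, and its correlation functions by Frahm \cite{Frahm}. For cavities joined by contacts of finite and unequal widths the joint law seems to have remained unknown. Even the case of two cavities was recently approached through a Brownian motion model by Dheer, Kumar, and Bandyopadhyay \cite{DKB}. Theorem \ref{ThmChain} and Proposition \ref{PropKernel} solve this problem for every length and all channel numbers.

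\medskip

On a tree there is a phase transition. It was described for the Anderson model by Abou-Chacra, Anderson, Thouless \cite{AAT}, and for single-channel scattering networks by Shapiro \cite{Shapiro} and Chalker, Siak \cite{CS}. A tree of cavities with multichannel tunnel contacts is a \emph{granular metal}. Efetov \cite{Efetov} and Zirnbauer \cite{Zir86} analyzed it through a supersymmetric sigma model, which corresponds to contacts with very many weak channels. They derived an equation for the critical point and predicted that transport vanishes there as $\exp(-c/\sqrt{\epsilon})$, where $\epsilon$ is the distance to the critical point. Mirlin and Fyodorov \cite{MF} made the same prediction for the Anderson model. These arguments are not rigorous, and the prediction is hard to test: the simulations of Monthus, Garel \cite{MG} suggested an exponent near $1/4$ in place of $1/2$.

On the rigorous side, Aizenman, Warzel \cite{AW} proved a delocalization criterion for the Anderson model on trees, and Aggarwal, Lopatto \cite{AL} established mobility edges for trees of large degree. With several orbitals per site, delocalization results are due to Klein, Sadel \cite{KS} and Shamis \cite{Shamis}. The closest result on critical behavior is that of Poudevigne-Auboiron and Wildemann \cite{PW}. For the $\mathbb H^{2|2}$ model, a simplified version of the sigma model, they bound the order parameter between $\exp(c/\sqrt\epsilon)$ and $\exp(C/\sqrt\epsilon)$ with unspecified constants.

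Our main results, Theorems \ref{ThmThreshold} and \ref{ThmCritical}, treat the granular metal itself, for every degree, every number of channels, and all transparencies. They give the critical surface in closed form, show that it belongs to the insulating phase, and determine the logarithm of the conductance near it up to a bounded error. We know of no earlier rigorous determination of either the threshold or the critical behavior in a model with several channels per edge. These two theorems are restricted to the unitary class, and they describe the conductance rather than the spectral type of an operator.

\medskip

All the results rest on one identity. After a Cayley transform, attaching a cavity multiplies the principal minors of the imaginary part of the reflection matrix by independent random factors, whose law does not depend on the width of the outer lead. Hence the spherical transform is a product of functions of one variable, even when the dimension changes along the network. For products of matrices in $GL(n,\C)$, factorized spherical transforms were used to obtain determinantal laws by Kieburg, K\"osters \cite{KK} and Borodin, Gorin, Strahov \cite[Section 8]{BGS}, and the irrelevance of the order of rectangular factors was observed by Ipsen, Kieburg \cite{IK}. Harmonic analysis of transfer matrices was applied to wires by H\"uffmann \cite{Huff}. On the tree the identity yields a closed scalar integral equation, a finite-channel counterpart of the equation in \cite{Efetov,Zir86}. The role of a complex root of its linearization is known from these papers and from the theory of fronts with a cutoff of Brunet, Derrida \cite{BD}. We make it rigorous by means of a reverse H\"older inequality and a shift of contour.

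\medskip

Section \ref{SecResults} defines the models and states the results. Sections \ref{SecChain} and \ref{SecKernel} deal with chains. Section \ref{SecTree} derives the integral equation and locates the transition, and Section \ref{SecCritical} establishes the critical behavior.

\section{Notation and statement of results}\label{SecResults}

\subsection{Scattering matrices}
We consider the orthogonal class $\beta=1$ and the unitary class $\beta=2$. For $\beta=1$ all scattering and reflection matrices are complex symmetric. The circular ensemble $\CE_\beta(m)$ is the law of $U$ for $\beta=2$ and of $UU^{T}$ for $\beta=1$, where $U$ is Haar distributed on $U(m)$. A \emph{rotation} is a map $r\mapsto urv$ with $u,v$ unitary, where $v=u^T$ if $\beta=1$. A random square matrix is \emph{isotropic} if its law is invariant under rotations.

Let $S$ be unitary of size $N+M$, with diagonal blocks $S_{11}$ and $S_{22}$ of sizes $N$ and $M$. If the last $M$ channels lead to a system with reflection matrix $R$, $\|R\|\le1$, then the reflection matrix in the first $N$ channels is
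\begin{equation}\label{star}
S\star R=S_{11}+S_{12}R\psi,\qquad \psi=(1-S_{22}R)^{-1}S_{21}.
\end{equation}
Unitarity gives $1-(S\star R)^*(S\star R)=\psi^*(1-R^*R)\psi$, so $S\star R$ is a contraction. If $S\sim\CE_\beta(N+M)$ is independent of $R$, then $S\star R$ is almost surely defined, and it is isotropic. The \emph{transmission eigenvalues} of a contraction $r$ are the eigenvalues of $1-r^*r$. Their sum is the \emph{conductance}.

For a contraction $r$ with $1-r$ invertible put
$$
Z(r)=i(1+r)(1-r)^{-1},\qquad \im Z(r)=\frac{Z(r)-Z(r)^*}{2i}=(1-r^*)^{-1}(1-r^*r)(1-r)^{-1}.
$$
Let $\Delta_j(r)$ be the upper left $j\times j$ minor of $\im Z(r)$, with $\Delta_0=1$, and set $d_j=\Delta_j/\Delta_{j-1}$.

\subsection{Spherical functions and Legendre functions}\label{SecSpecial}
We collect here the classical facts that will be used. Set $\rho_j=\frac12+\frac\beta2(j-1)$. For $T\in(0,1]^n$ let $r$ be a Haar random rotation of $\diag(\sqrt{1-T_i})$, and define
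\begin{equation}\label{spherical}
\varphi_{z_1,\dots,z_n}(T)=\E\prod_{j=1}^n d_j(r)^{\rho_j-z_j}.
\end{equation}
This is Harish-Chandra's integral for the spherical functions of $Sp(2n,\R)$ if $\beta=1$, and of $U(n,n)$ if $\beta=2$. For imaginary $z_j$ these functions are bounded by $1$, and their integrals determine a finite signed measure on unordered $n$-tuples $T$, see \cite[Chapter IV]{Helgason}.

For $b>0$ write
$$
p_z(b)=P_{z-1/2}(1+2b),\qquad q_z(b)=Q_{z-1/2}(1+2b),
$$
where $P$ and $Q$ are the Legendre functions. For $\beta=2$ the function $p_{\rho_j}(b)=P_{j-1}(1+2b)$ is a polynomial, and the Berezin--Karpelevich formula \cite{BK,Hoog} reads
\begin{equation}\label{BKformula}
\varphi_{z_1,\dots,z_n}(T)=\frac{\det[p_{z_j}(b_i)]}{\det[p_{\rho_j}(b_i)]}\prod_{i<j}\frac{\rho_j^2-\rho_i^2}{z_j^2-z_i^2},\qquad b_i=\frac1{T_i}-1.
\end{equation}
We have $p_z=p_{-z}$, $|p_z|\le p_{\re z}$, and the following formulas, see \cite{Koorn,Lebedev}:
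\begin{align}
&p_z(b)=(1+b)^{z-1/2}\,{}_2F_1\left(\tfrac12-z,\tfrac12-z;1;\tfrac b{1+b}\right),\label{L1}\\
&q_z(b)=\frac12\int_0^1\bigl(u(1-u)\bigr)^{z-1/2}(b+u)^{-z-1/2}\,du,\qquad \re z>-\tfrac12,\label{L2}\\
&\pi\tanh(\pi\tau)\,p_{i\tau}(b)=i\bigl(q_{i\tau}(b)-q_{-i\tau}(b)\bigr),\label{L3}\\
&\int_0^\infty\frac{p_z(b')\,db'}{1+b+b'}=\frac{\pi\, p_z(b)}{\cos\pi z},\qquad |\re z|<\tfrac12,\quad b\ge0.\label{L4}
\end{align}
By \eqref{L1}, $p_0(b)\le C(1+b)^{-1/2}\log(2+b)$, and for $0<s<\frac12$
\begin{equation}\label{L5}
(1+b)^{-s}\le p_{1/2-s}(b)\le C_s(1+b)^{-s},\qquad C_s=\frac{\Gamma(1-2s)}{\Gamma(1-s)^2}.
\end{equation}
The Mehler--Fock transform $\widehat f(z)=\int_0^\infty f(b)p_z(b)\,db$, restricted to $z=i\tau$, is unitary from $L^2(\R_{>0},db)$ onto $L^2(\R_{>0},2\tau\tanh(\pi\tau)\,d\tau)$. Its inverse is
\begin{equation}\label{inversion}
f(b)=\int_\R\tau\tanh(\pi\tau)\,\widehat f(i\tau)\,p_{i\tau}(b)\,d\tau.
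\end{equation}

\subsection{Chains of cavities}
Fix $L\ge1$ and positive integers $N_0,\dots,N_L$. Here $N_0$ and $N_L$ are the widths of the two leads, and the other $N_k$ are the widths of the inner contacts. Let $S_k\sim\CE_\beta(N_{k-1}+N_k)$, $1\le k\le L$, be independent, and define $N_k\times N_k$ matrices $r_k$ by
$$
r_L=0,\qquad r_{k-1}=S_k\star r_k.
$$
Put $n=\min_kN_k$ and choose $m$ with $N_m=n$. Set
$$
F(z)=\prod_{k\ne m}\Gamma\left(\frac{\beta N_k+1}2+z\right)\Gamma\left(\frac{\beta N_k+1}2-z\right).
$$

\begin{thm}\label{ThmChain}
Let $\beta\in\{1,2\}$. Almost surely $r_0$ has exactly $n$ nonzero transmission eigenvalues $T=(T_1,\dots,T_n)$. Their law is determined by
\begin{equation}\label{chaintransform}
\E\,\varphi_{z_1,\dots,z_n}(T)=\prod_{j=1}^n\frac{F(z_j)}{F(\rho_j)},\qquad z_1,\dots,z_n\in i\R.
\end{equation}
In particular, it is invariant under all permutations of $N_0,\dots,N_L$.
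\end{thm}

For $\beta=2$ the transform can be inverted in terms of one-dimensional integrals. For $1\le l\le n$ define
$$
F_l(z)=\frac{F(z)}{F(\rho_l)}\prod_{\substack{1\le j\le n\\ j\ne l}}\frac{z^2-\rho_j^2}{\rho_l^2-\rho_j^2},\qquad
w_l(b)=\int_\R\tau\tanh(\pi\tau)F_l(i\tau)p_{i\tau}(b)\,d\tau.
$$

\begin{prop}\label{PropKernel}
Let $\beta=2$. The points $b_i=T_i^{-1}-1$, taken in random order, have the density
\begin{equation}\label{density}
\frac1{n!}\det[p_{\rho_l}(b_i)]_{i,l=1}^n\,\det[w_l(b_i)]_{i,l=1}^n
\end{equation}
on $\R_{>0}^n$. They form a determinantal process with the kernel $\sum_{l=1}^np_{\rho_l}(b)w_l(b')$. The mean conductance of the chain is
\begin{equation}\label{meang}
\E\sum_{i=1}^nT_i=2\pi\int_0^\infty\frac{\tau\tanh(\pi\tau)}{\cosh(\pi\tau)}\sum_{l=1}^n(-1)^{l-1}F_l(i\tau)\,d\tau.
\end{equation}
\end{prop}

\begin{remark}
Keep $n$ fixed, and let $\min_{k\ne m}N_k\to\infty$ with $\sum_{k\ne m}N_k^{-1}\to t$. Then \eqref{chaintransform} tends to $\exp\bigl(\frac{2t}\beta\sum_j(z_j^2-\rho_j^2)\bigr)$. This is the transform of the heat kernel, which describes a diffusive wire with $n$ channels \cite{Huff}. The limit agrees with the description of a constricted wire by Beenakker and Melsen \cite{BeenMelsen}.
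\end{remark}

\subsection{Trees of cavities}\label{SecTreeResults}
Now let $\beta=2$. Fix a branching number $K\ge2$, a number of channels $N\ge1$, and transparencies $\gamma=(\gamma_1,\dots,\gamma_N)\in(0,1]^N$. Each edge of the rooted $K$-ary tree, including one edge that enters the root, carries the tunnel contact
$$
\mathsf C=\begin{pmatrix}-\sqrt{1-\gamma}&\sqrt\gamma\\ \sqrt\gamma&\sqrt{1-\gamma}\end{pmatrix},
$$
where $\gamma$ is viewed as a diagonal matrix. Each vertex carries an independent matrix from $\CE_2((K+1)N)$. Keep $\ell$ generations of cavities, and attach ideal leads behind the last contacts. The reflection matrix $r_\ell$ at the entrance then satisfies
\begin{equation}\label{treerec}
r_0=\mathsf C\star0,\qquad r_{\ell+1}=\mathsf C\star\Bigl(S\star\bigl(r_\ell^{(1)}\oplus\dots\oplus r_\ell^{(K)}\bigr)\Bigr).
\end{equation}
Here $S$ is the cavity at the root, and the $r_\ell^{(i)}$ are the independent copies of $r_\ell$ that come from the $K$ subtrees. The conductance is $g_\ell=\tr(1-r_\ell^*r_\ell)$.

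For a finite list $T$ of numbers in $[0,1]$, and for $|\re z|<\frac12$, define
\begin{equation}\label{Phi}
D_T(a,b)=\prod_i\frac{1-aT_i}{1+bT_i},\qquad
\Phi_z(T)=\Bigl(\frac14-z^2\Bigr)\int_0^\infty\!\!\int_0^1\frac{1-D_T(a,b)}{a+b}\,p_z(b)\,da\,db.
\end{equation}
The transition is governed by the even holomorphic function
$$
\Lambda(z)=\Phi_z(\gamma).
$$

\begin{thm}\label{ThmThreshold}
The limit $g=\lim_{\ell\to\infty}g_\ell$ exists almost surely. If $K\Lambda(0)\le1$, then $g=0$ almost surely. If $K\Lambda(0)>1$, then $g>0$ almost surely.
\end{thm}

By \eqref{Phi}, $\Lambda(0)$ is continuous and strictly increasing in each $\gamma_i$, and it tends to $0$ as $\gamma\to0$. If some $\gamma_i=1$, then $\Lambda(0)\ge\Phi_0(1)=\pi/4>1/K$ by \eqref{L4}. Thus both phases occur for every $K$ and $N$.

When $K\Lambda(0)>1$, let $\omega$ be the smallest positive solution of
\begin{equation}\label{omega}
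K\Lambda(i\omega)=1.
\end{equation}
It exists because $\Lambda(i\tau)$ is real and tends to $0$ as $\tau\to\infty$, see Lemma \ref{LemLambda}.

\begin{thm}\label{ThmCritical}
Fix $K$ and $N$, and let $\gamma^c\in(0,1]^N$ satisfy $K\Lambda(0)=1$. Let $\gamma\to\gamma^c$ along any sequence on which $K\Lambda(0)>1$. Then $\omega\to0$, and the random variables
$$
\log g+\frac\pi\omega
$$
form a tight family. Moreover,
$$
\E\,g^s\asymp e^{-s\pi/\omega}\quad\text{for each fixed }0<s<\tfrac12,\qquad\qquad \E\,g\asymp e^{-\pi/(2\omega)}.
$$
Here $\asymp$ means that the ratio stays between two positive constants.
\end{thm}

\begin{example}
Suppose that all $N$ transparencies equal one number $\gamma$. There is a unique critical value $\gamma_c\in(0,1)$. The function $\Lambda$ is smooth in $(\gamma,z^2)$ near $(\gamma_c,0)$, with $\partial_\gamma\Lambda>0$ and $\partial_z^2\Lambda>0$ there. Applying the implicit function theorem to \eqref{omega}, we obtain
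$$
\log g=-\frac{A}{\sqrt{\gamma-\gamma_c}}+O(1)\ \text{ in probability},\qquad
A=\pi\sqrt{\frac{\partial_z^2\Lambda}{2\,\partial_\gamma\Lambda}}\;\Bigg|_{\gamma=\gamma_c,\ z=0}.
$$
For $N=1$, formula \eqref{L4} gives $\Lambda(z)=\Gamma(\frac32+z)\Gamma(\frac32-z)P_{z-1/2}(2/\gamma-1)$. The critical point then solves $K\sqrt{\gamma}\,\mathbf K(\sqrt{1-\gamma})=2$, where $\mathbf K(k)$ is the complete elliptic integral of modulus $k$.
\end{example}

\begin{example}
Let $\gamma_i=2t/N$ and $N\to\infty$. Then $D_\gamma(a,b)\to e^{-2t(a+b)}$, and the Laplace transform of $p_0$ gives
$$
\Lambda(0)\to\frac14\int_0^t\frac{\sinh u}{u}\sqrt{\frac2{\pi u}}\,\mathrm K_0(u)\,du
=\sqrt{\frac{2t}\pi}\left[\mathrm K_1(t)\sinh t+\mathrm K_0(t)\Bigl(\cosh t-\frac{\sinh t}{2t}\Bigr)\right],
$$
where $\mathrm K_0,\mathrm K_1$ are modified Bessel functions. Up to the normalization of the coupling, the condition $K\Lambda(0)=1$ becomes the critical equation of the unitary sigma model \cite{Efetov,Zir86}.
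\end{example}

\section{Principal minors and the proof of Theorem \ref{ThmChain}}\label{SecChain}

Let $\F=\R$ for $\beta=1$ and $\F=\C$ for $\beta=2$. The group $Sp(2M,\R)$, respectively $U(M,M)$, acts on $M\times M$ contractions by linear fractional maps, which we call M\"obius maps. We recall three standard facts, see \cite{Hua,Been}.
\begin{itemize}
\item The M\"obius maps that fix $0$ are the rotations.
\item In the coordinate $Z$, the map $Z\mapsto X+B^*ZB$ is M\"obius whenever $X$ is self-adjoint, $B$ is invertible, and both have entries in $\F$.
\item If $S$ is a scattering matrix of size $M+M$ with $S_{21}$ invertible, then $r\mapsto S\star r$ is M\"obius. It is the action of the transfer matrix of $S$.
\end{itemize}

\begin{lem}\label{LemMobius}
Let $r$ be an isotropic $M\times M$ contraction, and let $\mu$ be an independent random M\"obius map. Then $\bigl(\Delta_j(\mu(r))\bigr)_{j\le M}$ has the same law as $\bigl(\Delta_j(\mu(0))\,\Delta_j(r)\bigr)_{j\le M}$.
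\end{lem}

\begin{proof}
Condition on $\mu$, and write $Z(\mu(0))=X+iB^*B$ with $X$ self-adjoint and $B$ upper triangular. Since $Z(0)=i$, the map $\mu$ followed by the inverse of $Z\mapsto X+B^*ZB$ fixes $0$. It is therefore a rotation, that is,
$$
Z(\mu(r))=X+B^*Z(urv)B.
$$
The matrix $1-urv$ is almost surely invertible, because the law of $r$ is invariant under multiplication by phases. As $B$ is triangular, $\Delta_j(\mu(r))=\Delta_j(\mu(0))\Delta_j(urv)$. Finally, $urv$ has the law of $r$.
\end{proof}

For $1\le j\le M$ let $\xi_j^{(M)}$ be independent positive random variables with densities proportional to
\begin{equation}\label{xi}
x^{\beta(M-j+1)/2-1}(1+x)^{-\beta M-1}.
\end{equation}
With $\alpha=(\beta M+1)/2$, the beta integral gives
\begin{equation}\label{ximoment}
\E\bigl(\xi_j^{(M)}\bigr)^{\rho_j-z}=\frac{\Gamma(\alpha+z)\Gamma(\alpha-z)}{\Gamma(\alpha+\rho_j)\Gamma(\alpha-\rho_j)},\qquad|\re z|<\alpha.
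\end{equation}
The next proposition is the identity announced in the introduction. Its case $R=0$ is an integral of Hua type, compare \cite{Hua,Neretin,UU}.

\begin{prop}\label{PropCavity}
Let $R$ be an isotropic $M\times M$ contraction, let $S\sim\CE_\beta(N+M)$ be independent of it, and let $n\le\min(N,M)$. Then
$$
\bigl(\Delta_j(S\star R)\bigr)_{j\le n}\overset{d}{=}\bigl(\xi_1^{(M)}\cdots\xi_j^{(M)}\,\Delta_j(R)\bigr)_{j\le n},
$$
where the $\xi^{(M)}_j$ are independent of $R$.
\end{prop}

\begin{proof}
Put $e_m=\frac\beta2(m-1)+1$. The matrix $W=Z(S)$ is self-adjoint with entries in $\F$, and its density is proportional to $|\det(W+i)|^{-2e_{N+M}}$, see \cite{Hua}. We claim that
\begin{equation}\label{Schurcomp}
Z(S\star R)=W_{11}-W_{12}\bigl(W_{22}+Z(R)\bigr)^{-1}W_{21}.
\end{equation}
Indeed, $y=Sx$ is equivalent to $i(x+y)=W(x-y)$. The condition $x_2=Ry_2$ is equivalent to $i(x_2+y_2)=-Z(R)(x_2-y_2)$. Eliminating $x_2-y_2$ gives \eqref{Schurcomp}.

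\smallskip
\emph{Step 1: the case $R=0$.} By \eqref{Schurcomp}, $Z(S_{11})=X+iB^*B$, where
$$
B=(1+W_{22}^2)^{-1/2}W_{21},\qquad X=W_{11}-B^*W_{22}B.
$$
Also $\det(W+i)=\det(W_{22}+i)\det\bigl(X+i(1+B^*B)\bigr)$. The change of variables $(W_{11},W_{21})\mapsto(X,B)$ contributes the factor $\det(1+W_{22}^2)^{\beta N/2}$. Hence $W_{22}$ has density proportional to $|\det(W_{22}+i)|^{-2e_M}$. In other words, a principal submatrix of $W$ is again the Cayley transform of a circular ensemble.

The pair $(X,B)$ has density proportional to $|\det(X+i(1+B^*B))|^{-2e_{N+M}}$. The substitution $X=(1+B^*B)^{1/2}X'(1+B^*B)^{1/2}$ has Jacobian $\det(1+B^*B)^{e_N}$. Integrating over $X'$, we find that the $M\times N$ matrix $B$ has density proportional to
$$
\det(1+B^*B)^{-\nu_N},\qquad \nu_j=\tfrac\beta2(j-1)+\beta M+1.
$$
Let $B_j$ consist of the first $j$ columns of $B$, and write the $j$th column as $(1+B_{j-1}B_{j-1}^*)^{1/2}x_j$. Then
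$$
\det(1+B_j^*B_j)=\det(1+B_{j-1}^*B_{j-1})\,(1+|x_j|^2),
$$
and the substitution has Jacobian $\det(1+B_{j-1}^*B_{j-1})^{\beta/2}$. Since $\nu_j-\beta/2=\nu_{j-1}$, the vectors $x_j\in\F^M$ are independent, with densities proportional to $(1+|x_j|^2)^{-\nu_j}$.

For $j\le n$, the number $d_j(S_{11})$ is the squared distance from the $j$th column of $B$ to the range of $B_{j-1}$. The matrix $(1+B_{j-1}B_{j-1}^*)^{1/2}$ preserves this range and is the identity on its orthogonal complement. Therefore $d_j(S_{11})=|x_j^\perp|^2$, where $x_j^\perp$ is the projection of $x_j$ onto that complement. Given $B_{j-1}$, this projection has density proportional to $(1+|x_j^\perp|^2)^{-\beta M-1}$ on a copy of $\F^{M-j+1}$. Thus the $d_j(S_{11})$ are independent with densities \eqref{xi}.

\smallskip
\emph{Step 2: general $R$.} By \eqref{Schurcomp}, the $n\times n$ corner of $Z(S\star R)$ is obtained by deleting $N-n$ rows and columns of $W$. By Step 1 its law is the same for all $N\ge n$. We may therefore take $N=M$. Then $S_{21}$ is almost surely invertible, and Lemma \ref{LemMobius} together with Step 1 completes the proof.
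\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmChain}]
Suppose first that $m=0$, so that $r_0$ is an isotropic $n\times n$ matrix. Starting from $\Delta_j(r_L)=1$ and applying Proposition \ref{PropCavity} $L$ times, we get
\begin{equation}\label{pivots}
\bigl(d_j(r_0)\bigr)_{j\le n}\overset d=\Bigl(\prod_{k=1}^L\xi_j^{(N_k)}\Bigr)_{j\le n},
\end{equation}
with all factors independent. In particular $\Delta_n(r_0)>0$, so all transmission eigenvalues are positive. By isotropy and \eqref{spherical}, the left side of \eqref{chaintransform} equals $\E\prod_jd_j(r_0)^{\rho_j-z_j}$. Formula \eqref{ximoment} now gives \eqref{chaintransform}.

Let $m\ge1$. The first $m$ cavities together have a scattering matrix $\Sigma$ of size $N_0+n$, which is independent of $r_m$, and $r_0=\Sigma\star r_m$. The block $\Sigma_{22}$ is the reflection matrix of the reversed chain $N_m,N_{m-1},\dots,N_0$. By the case already treated it is a strict contraction. Hence $\Sigma_{12}$ and $\Sigma_{21}$ have rank $n$.

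Rotate the left lead so that the last $N_0-n$ columns of $\Sigma_{21}$ and the last $N_0-n$ rows of $\Sigma_{12}$ vanish. For $\beta=1$ these two requirements coincide. By unitarity, $\Sigma$ then splits into a unitary block of size $N_0-n$ and a scattering matrix $\widetilde\Sigma$ of size $n+n$ with $\widetilde\Sigma_{22}=\Sigma_{22}$. The nonzero transmission eigenvalues of $r_0$ are those of $\widetilde\Sigma\star r_m$.

Apply one more independent Haar rotation to the left lead of $\widetilde\Sigma$. This does not change transmission eigenvalues, and it makes both $\widetilde\Sigma_{11}$ and $\widetilde\Sigma\star r_m$ isotropic. The matrices $\widetilde\Sigma_{11}$ and $\Sigma_{22}$ have the same singular values, so they now have the same law. By Lemma \ref{LemMobius},
$$
\bigl(d_j(\widetilde\Sigma\star r_m)\bigr)_{j\le n}\overset d=\bigl(d_j(\Sigma_{22})\,d_j(r_m)\bigr)_{j\le n}\overset d=\Bigl(\prod_{k\ne m}\xi_j^{(N_k)}\Bigr)_{j\le n},
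$$
where the last step is \eqref{pivots} for the two halves of the chain. We conclude as before. The right side of \eqref{chaintransform} is symmetric in $N_0,\dots,N_L$, and the transform determines the law.
\end{proof}

\section{Proof of Proposition \ref{PropKernel}}\label{SecKernel}

The function $F_l$ is even and holomorphic for $|\re z|<n+\frac12$, and it decays exponentially along vertical lines. Thus $w_l$ is bounded. By \eqref{L3},
$$
w_l(b)=\frac2{\pi i}\int_{i\R}zF_l(z)q_z(b)\,dz.
$$
Moving the contour to $\re z=n+\frac14$ and using \eqref{L2}, we obtain $w_l(b)=O(b^{-n-3/4})$ as $b\to\infty$. Therefore \eqref{density} defines a finite signed measure, and $\widehat w_l$ is holomorphic for $|\re z|<n+\frac14$. By \eqref{inversion}, $\widehat w_l=F_l$ on the imaginary axis, and hence in the whole strip. In particular,
\begin{equation}\label{biorth}
\int_0^\infty p_{\rho_j}(b)w_l(b)\,db=F_l(\rho_j)=\delta_{jl},\qquad 1\le j,l\le n.
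\end{equation}

By \eqref{BKformula} and the Andr\'eief identity, the integral of $\varphi_{z_1,\dots,z_n}$ against \eqref{density} equals
$$
\det[F_l(z_j)]\prod_{i<j}\frac{\rho_j^2-\rho_i^2}{z_j^2-z_i^2}=\prod_{j=1}^n\frac{F(z_j)}{F(\rho_j)}.
$$
The equality holds because the determinant of the Lagrange polynomials in the definition of $F_l$ is a ratio of two Vandermonde determinants. Comparison with Theorem \ref{ThmChain} proves \eqref{density}. By \eqref{biorth} this is a biorthogonal ensemble with the stated kernel, see \cite{Borodin}.

It follows that the mean conductance is $\sum_l\int_0^\infty(1+b)^{-1}p_{\rho_l}(b)w_l(b)\,db$. The polynomial $p_{\rho_l}$ takes the value $(-1)^{l-1}$ at $b=-1$. Hence $\bigl(p_{\rho_l}(b)-(-1)^{l-1}\bigr)/(1+b)$ is a polynomial of degree at most $l-2$, and it is orthogonal to $w_l$ by \eqref{biorth}. What remains is $\sum_l(-1)^{l-1}\int_0^\infty(1+b)^{-1}w_l(b)\,db$. Inserting the definition of $w_l$ and using \eqref{L4} with $b=0$, we arrive at \eqref{meang}. \qed

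\section{The integral equation on the tree. Proof of Theorem \ref{ThmThreshold}}\label{SecTree}

From now on $\beta=2$. For a contraction $R$ we write $D_R$ and $\Phi_z(R)$ for the functions \eqref{Phi} evaluated at its transmission eigenvalues. Note that $D_{R\oplus R'}=D_RD_{R'}$. The product $D_T$ is the channel factor of the supersymmetric approach to scattering \cite{VWZ}. Here it arises from polynomial interpolation.

\begin{lem}\label{LemPhi}
Let $R$ be a fixed $M\times M$ matrix with $\|R\|<1$, and let $S\sim\CE_2(M'+M)$ with any $M'\ge1$. Then
$$
\E\,\Delta_1(S\star R)^{1/2-z}=\Phi_z(R),\qquad|\re z|<\tfrac12.
$$
\end{lem}

\begin{proof}
A rotation of $R$ can be absorbed into $S$, so we may replace $R$ by a Haar random rotation of it. Let $T$ be its transmission eigenvalues. By Proposition \ref{PropCavity}, the left side equals $\E(\xi_1^{(M)})^{1/2-z}\,\varphi_{z,\rho_2,\dots,\rho_M}(T)$. By \eqref{ximoment},
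$$
\E\bigl(\xi_1^{(M)}\bigr)^{1/2-z}=\Bigl(\frac14-z^2\Bigr)\frac\pi{\cos\pi z}\prod_{l=2}^M\frac{\rho_l^2-z^2}{\rho_l^2-\rho_1^2}.
$$
The last product cancels the product in \eqref{BKformula}.

By continuity we may assume that the $T_i$ are distinct. Let $I$ be the polynomial of degree less than $M$ that agrees with $p_z$ at the points $b_i=T_i^{-1}-1$. By Cramer's rule, the ratio of determinants in \eqref{BKformula} is the coefficient of $p_{\rho_1}=1$ in the expansion of $I$ in the polynomials $p_{\rho_l}$. These are orthogonal on $[-1,0]$, so the coefficient is $\int_0^1I(a-1)\,da$.

For fixed $b>0$, the polynomial that interpolates $x\mapsto(1+b+x)^{-1}$ at the points $b_i$ is
$$
\frac1{1+b+x}\left(1-\prod_i\frac{b_i-x}{1+b+b_i}\right).
$$
At $x=a-1$ it equals $(1-D_T(a,b))/(a+b)$. Hence \eqref{L4} gives
$$
I(a-1)=\frac{\cos\pi z}\pi\int_0^\infty\frac{1-D_T(a,b)}{a+b}\,p_z(b)\,db,
$$
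and the lemma follows.
\end{proof}

\begin{lem}\label{LemLambda}
The function $\Lambda$ has the following properties.
\begin{enumerate}
\item $\Lambda''>0$ on $(-\frac12,\frac12)$, and $|\Lambda(i\tau)|<\Lambda(0)$ for real $\tau\ne0$.
\item $\Lambda(z)$ decays exponentially as $|\im z|\to\infty$, uniformly for $|\re z|\le\frac14$ and for $\gamma$ in compact subsets of $(0,1]^N$.
\item The operator $\mathcal A$ on $L^2(\R_{>0},db)$ defined by $\widehat{\mathcal Af}=\Lambda\widehat f$ is self-adjoint and preserves positivity. The supremum of its spectrum is $\Lambda(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The transmission eigenvalues of $\mathsf C\star0$ are the $\gamma_i$. By Lemma \ref{LemPhi} and Proposition \ref{PropCavity},
$$
\Lambda(z)=\E\bigl(\xi_1^{(N)}y\bigr)^{1/2-z},
$$
where $y$ is $\Delta_1$ of an independent Haar rotation of $\mathsf C\star0$. In particular $0<y\le4/\min_i\gamma_i$. The variable $\xi_1^{(N)}y$ has a density, which gives (1). Formula \eqref{ximoment} gives (2).

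Now take $M'=1$ in Lemma \ref{LemPhi}. Then $S\star(\mathsf C\star0)$ is an isotropic scalar, and \eqref{BKformula} with $n=1$ shows that $\Lambda(z)=\E\,p_z(b_*)$ for a random $b_*\ge0$. Regard functions of $b$ as radial functions on the hyperbolic plane, with $1+2b$ equal to the hyperbolic cosine of the distance to the origin. The $p_z$ are the spherical functions, so $\mathcal A$ is convolution with a radial probability measure. It therefore preserves positivity. Its multiplier $\Lambda(i\tau)$ is real and continuous, with maximum $\Lambda(0)$.
\end{proof}

\begin{lem}\label{LemBounds}
Let $T$ be a list in $[0,1]$ with sum $|T|\le KN$. For $0\le a\le1$ and $b>0$,
\begin{equation}\label{hbounds}
\frac{(a+b)|T|}{1+(a+b)|T|}\le1-D_T(a,b)\le\min\bigl(1,(a+b)|T|\bigr).
\end{equation}
For $0<s<\frac12$,
\begin{equation}\label{Phibounds}
c_s|T|^s\le\Phi_{1/2-s}(T)\le C_s|T|^s,
\end{equation}
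where $c_s>0$, and both $c_s$ and $C_s$ tend to $1$ as $s\to0$.
\end{lem}

\begin{proof}
The $i$th factor of $D_T$ is nonnegative and lies between $1-(a+b)T_i$ and $(1+(a+b)T_i)^{-1}$. This gives \eqref{hbounds}. Next use \eqref{L5} and $a+b\le1+b$ to get
$$
s(1-s)\int_1^\infty\frac{t^{-s}|T|}{1+t|T|}\,dt\le\Phi_{1/2-s}(T)\le s(1-s)C_s\int_0^\infty t^{-s-1}\min(1,t|T|)\,dt=C_s|T|^s.
$$
So we can take $c_s=s(1-s)\int_{KN}^\infty t^{-s}(1+t)^{-1}\,dt$.
\end{proof}

\begin{lem}\label{LemMartingale}
The matrices $r_\ell$ converge almost surely.
\end{lem}

\begin{proof}
Given the first $\ell$ generations of cavities, the reflection matrix at the entrance is a bounded holomorphic function $f$ of the strict contractions placed behind the last contacts. We have $r_\ell=f(0)$ and $r_{\ell+1}=f(\eta)$, where $\eta$ is the tuple of reflection matrices of the new cavities. These are independent isotropic strict contractions, so $e^{i\theta}\eta$ has the law of $\eta$. The mean value property of $\zeta\mapsto f(\zeta\eta)$ gives $\E f(\eta)=f(0)$. Thus $r_\ell$ is a bounded martingale.
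\end{proof}

Let $\chi(y)=Ky-1+(1-y)^K$. For $0\le y\le1$ we have $y^2\le\chi(y)\le\binom K2y^2$. Put $Y_\ell(a,b)=1-\E D_{r_\ell}(a,b)$, and define
$$
H_\ell(b)=\int_0^1\frac{Y_\ell(a,b)}{a+b}\,da,\qquad J_\ell(b)=\int_0^1\frac{\chi(Y_\ell(a,b))}{a+b}\,da.
$$
We write $Y,H,J$ for the same objects built from $\lim_\ell r_\ell$. By \eqref{hbounds}, the functions $H_\ell,J_\ell,H,J$ are nonnegative, continuous, and bounded by a constant times $\min(1,1/b)$. So they lie in $L^2$, and their transforms converge absolutely for $|\re z|<\frac12$.

\begin{prop}\label{PropEquation}
We have $H_{\ell+1}=\mathcal A(KH_\ell-J_\ell)$, and
\begin{equation}\label{fixedpoint}
\bigl(K\Lambda(z)-1\bigr)\widehat H(z)=\Lambda(z)\widehat J(z),\qquad|\re z|<\tfrac12.
\end{equation}
If $g^{(1)},\dots,g^{(K)}$ are independent copies of $g$, then for $0<s<\frac12$
\begin{equation}\label{zeroone}
C_s\,\E g^s\ge c_s^2\,|\gamma|^s\,\E\bigl(g^{(1)}+\dots+g^{(K)}\bigr)^s.
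\end{equation}
\end{prop}

\begin{proof}
Let $R=r_\ell^{(1)}\oplus\dots\oplus r_\ell^{(K)}$ and $\eta=S\star R$, as in \eqref{treerec}. By induction, all these matrices are almost surely strict contractions. Take an independent $S'\sim\CE_2(2N)$, and consider the M\"obius map $\mu(r)=S'\star(\mathsf C\star r)$. Since $\eta$ is isotropic, Lemma \ref{LemMobius} gives
$$
\E\,\Delta_1(\mu(\eta))^{1/2-z}=\E\,\Delta_1(\mu(0))^{1/2-z}\;\E\,\Delta_1(\eta)^{1/2-z}.
$$
Applying Lemma \ref{LemPhi} to each of the three expectations, we get
\begin{equation}\label{Phirec}
\E\,\Phi_z(r_{\ell+1})=\Lambda(z)\,\E\,\Phi_z(R).
\end{equation}
By independence, $1-\E D_R=1-(1-Y_\ell)^K=KY_\ell-\chi(Y_\ell)$. So \eqref{Phirec} says that $\widehat H_{\ell+1}=\Lambda\,(K\widehat H_\ell-\widehat J_\ell)$. This is the first claim, and \eqref{fixedpoint} follows by dominated convergence. For \eqref{zeroone}, apply \eqref{Phibounds} to the three terms of \eqref{Phirec} and let $\ell\to\infty$.
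\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmThreshold}]
The limit exists by Lemma \ref{LemMartingale}. If $K\Lambda(0)\le1$, then \eqref{fixedpoint} at $z=0$ gives $\widehat J(0)\le0$. Hence $Y=0$, and $g=0$ almost surely by \eqref{hbounds}.

Let $K\Lambda(0)>1$, and put $\pi_0=\Prob(g=0)$. Letting $s\to0$ in \eqref{zeroone}, we get $1-\pi_0\ge1-\pi_0^K$, so $\pi_0\in\{0,1\}$. Suppose that $\pi_0=1$. Then $\E g_\ell\to0$.

By Lemma \ref{LemLambda}(3) there is a unit vector $f$ with $\kappa=\langle f,\mathcal Af\rangle>1/K$. Replacing $f$ by $|f|$ and truncating, we may assume that $f$ is nonnegative, bounded, and supported in an interval $[0,b_0]$. Choose $K'<K$ with $K'\kappa>1$. By \eqref{hbounds},
$$
J_\ell(b)\le\binom K2(1+b_0)\,\E g_\ell\;H_\ell(b),\qquad b\le b_0.
$$
So there is $\ell_0$ such that $KH_\ell-J_\ell\ge K'H_\ell$ on $[0,b_0]$ for all $\ell\ge\ell_0$. Also $KH_\ell-J_\ell\ge0$ everywhere. Let $\mathcal A_0$ be the compression of $\mathcal A$ to $L^2[0,b_0]$. Since $\mathcal A$ preserves positivity,
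$$
H_{\ell+1}\ge K'\mathcal A_0H_\ell\quad\text{on }[0,b_0],\qquad \ell\ge\ell_0.
$$
As $g_{\ell_0}>0$, \eqref{hbounds} gives $H_{\ell_0}\ge cf$ for some $c>0$. By the spectral theorem and Jensen's inequality,
$$
\langle f,H_{\ell_0+2j}\rangle\ge c\,(K')^{2j}\langle f,\mathcal A_0^{2j}f\rangle\ge c\,(K'\kappa)^{2j}\longrightarrow\infty.
$$
This contradicts $H_\ell\le N$. Hence $\pi_0=0$.
\end{proof}

\section{Proof of Theorem \ref{ThmCritical}}\label{SecCritical}

Throughout this section $\gamma$ is close to $\gamma^c$ and $K\Lambda(0)>1$. The constants $c,C$ are positive and do not depend on $\gamma$. We write $\Lambda_c$ for the function $\Lambda$ at $\gamma^c$. By \eqref{Phi} and Lemma \ref{LemLambda}(2), $\Lambda\to\Lambda_c$ locally uniformly in $|\re z|<\frac12$, and uniformly in $|\re z|\le\frac14$. Define the typical scale of the conductance by
$$
g_*=\bigl(\E g^{1/4}\bigr)^4>0,\qquad L_*=\log(1/g_*).
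$$
The main task is to prove that $L_*=\pi/\omega+O(1)$.

\begin{lem}\label{LemMoments}
We have $g_*\to0$, and $\E g^s\asymp g_*^s$ for each fixed $0<s<\frac12$. The variables $\log(g/g_*)$ form a tight family.
\end{lem}

\begin{proof}
Since $K\Lambda(0)\to1$ and $\widehat H(0)$ is bounded, \eqref{fixedpoint} gives $\widehat J(0)\to0$. By \eqref{hbounds}, $J(b)\ge c(\E g)^2$ for $1\le b\le2$. Thus $g_*\le\E g\to0$.

Fix $0<s<\frac12$ and put $z=\frac12-s$. The function $\Lambda_c$ is even and strictly convex, so $K\Lambda(z)-1\ge c$. Let $g'$ be an independent copy of $g$. By \eqref{Phibounds}, \eqref{fixedpoint}, \eqref{L5}, and \eqref{hbounds},
$$
\E g^s\le C\widehat H(z)\le C\widehat J(z)\le C\,\E\int_0^\infty t^{-s-1}\min(1,tg)\min(1,tg')\,dt.
$$
By the Cauchy--Schwarz inequality the last integral is at most $C(gg')^{s/2}$. We obtain the reverse H\"older inequality
\begin{equation}\label{reverse}
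\E g^s\le C\bigl(\E g^{s/2}\bigr)^2.
\end{equation}
The quantity $(\E g^s)^{1/s}$ increases with $s$. Iterating \eqref{reverse}, we see that its values at any two fixed exponents in $(0,\frac12)$ are comparable. This proves $\E g^s\asymp g_*^s$.

In particular the variables $g/g_*$ are tight. Let $V$ be a subsequential limit in law. Moments of order $s<\frac12$ converge along the subsequence, so $\E V^{1/4}=1$ and $\Prob(V=0)<1$. Inequality \eqref{zeroone} is homogeneous in $g$, so it holds for $V$, with $\gamma^c$ in place of $\gamma$. Letting $s\to0$ as before, we find $\Prob(V=0)=0$. Hence $\log(g/g_*)$ is tight.
\end{proof}

Next we consider the transform of $J$ with respect to the Legendre function of the second kind,
$$
J^+(z)=\int_0^\infty J(b)q_z(b)\,db.
$$

\begin{lem}\label{LemG}
The function $G(z)=g_*^{-1/2-z}J^+(z)$ is holomorphic and bounded by $C$ in the strip $|\re z|\le\frac14$, and $G(0)\ge c$.
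\end{lem}

\begin{proof}
By \eqref{hbounds} and Lemma \ref{LemMoments} with $s=\frac25$, we have $Y(a,b)\le C\min\bigl(1,((a+b)g_*)^{2/5}\bigr)$. The function $t^{-1}\min(1,(tg_*)^{4/5})$ decreases in $t$, so
$$
J(b)\le Cb^{-1}\min\bigl(1,(bg_*)^{4/5}\bigr).
$$
By \eqref{L2}, $|q_z(b)|\le Cb^{-1/2-\re z}$ in the strip. Since $0<\frac12+\re z\le\frac34<\frac45$, integration gives $|J^+(z)|\le Cg_*^{1/2+\re z}$.

For the lower bound, Lemma \ref{LemMoments} gives $\Prob(g\ge cg_*)\ge\frac12$. By \eqref{hbounds}, $J(b)\ge c/b$ for $b\ge1/g_*$. Also $q_0(b)\ge\frac\pi2(1+b)^{-1/2}$ by \eqref{L2}. Hence $J^+(0)\ge cg_*^{1/2}$.
\end{proof}

We now locate the zeros of $K\Lambda-1$. By Lemma \ref{LemLambda}, the function $K\Lambda_c-1$ has a double zero at $0$, no other zero on the imaginary axis, and finitely many zeros in $|\re z|\le\frac14$. Fix $\delta\in(0,\frac14)$ so that $0$ is its only zero in $|\re z|\le\delta$.

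By Hurwitz's theorem, for $\gamma$ near $\gamma^c$ the function $K\Lambda-1$ has exactly two zeros in this strip, and they tend to $0$. They must be $\pm i\omega$. Thus $\omega\to0$, and
$$
K\Lambda(z)-1=(z^2+\omega^2)\sigma(z),\qquad\sigma(i\omega)\to\tfrac12K\Lambda_c''(0)>0,
$$
with $\sigma$ even and holomorphic. Moreover, $|K\Lambda-1|\ge c$ on the line $\re z=\delta$.

Setting $z=i\omega$ in \eqref{fixedpoint} gives $\widehat J(i\omega)=0$. By \eqref{L3} this means that $J^+(i\omega)=J^+(-i\omega)$. In other words,
\begin{equation}\label{real}
J^+(i\omega)=g_*^{1/2}e^{-i\omega L_*}G(i\omega)\quad\text{is real.}
\end{equation}
By Lemma \ref{LemG} and Cauchy's estimate, $G(i\omega)=G(0)+O(\omega)$. Therefore
\begin{equation}\label{quant}
\sin(\omega L_*)=O(\omega),\qquad|J^+(i\omega)|\asymp g_*^{1/2}.
\end{equation}
So $\omega L_*$ is close to a multiple of $\pi$. The positivity of $H$ will select the first multiple.

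\begin{lem}\label{LemProfile}
Uniformly in $b>0$,
\begin{equation}\label{profile}
H(b)=-\frac{2J^+(i\omega)}{K\sigma(i\omega)}\,p_{i\omega}(b)+O\Bigl(g_*^{1/2+\delta}(1+b)^{\delta-1/2}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\Psi=\Lambda/(K\Lambda-1)$. By \eqref{fixedpoint}, $\widehat H=\Psi\widehat J$. This function decays exponentially on the imaginary axis and $H$ is continuous, so \eqref{inversion} holds for $H$ at every $b>0$. By \eqref{L3},
$$
\pi\tanh(\pi\tau)\widehat J(i\tau)=i\bigl(J^+(i\tau)-J^+(-i\tau)\bigr).
$$
Since $\Psi$ and $p_z$ are even in $z$, we obtain
$$
H(b)=\frac2{\pi i}\,\mathrm{p.v.}\!\int_{i\R}z\Psi(z)J^+(z)p_z(b)\,dz,
$$
with principal values at $\pm i\omega$. The principal value equals the integral over $\re z=\delta$ minus $\pi i$ times the sum of the two residues. Each residue equals $J^+(i\omega)p_{i\omega}(b)/(2K\sigma(i\omega))$, and this gives the main term.

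On the line $\re z=\delta$ we have $|J^+(z)|\le Cg_*^{1/2+\delta}$ by Lemma \ref{LemG}, and $|p_z(b)|\le C(1+b)^{\delta-1/2}$ by \eqref{L5}. The integral of $|z\Psi(z)|$ over this line is bounded by Lemma \ref{LemLambda}(2). This gives the error term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCritical}]
Take $b=1$ in \eqref{profile}. We have $p_{i\omega}(1)\to p_0(1)>0$. By \eqref{quant} the main term has order $g_*^{1/2}$, while the error is $o(g_*^{1/2})$. Since $H(1)\ge0$, it follows that
\begin{equation}\label{sign}
J^+(i\omega)<0,\qquad H(1)\asymp g_*^{1/2}.
\end{equation}

We claim that $\omega L_*<3\pi/2$ for $\gamma$ near $\gamma^c$. Suppose otherwise, and take $b=e^{3\pi/(2\omega)}$. Then $bg_*\le1$ and $b^{-i\omega}=i$. As $\omega\to0$, formula \eqref{L2} gives $q_{i\omega}(b)=\bigl(\frac\pi2+o(1)\bigr)b^{-1/2-i\omega}$. By \eqref{L3},
$$
p_{i\omega}(b)=-\frac{1+o(1)}{\pi\omega}\,b^{-1/2}.
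$$
Now \eqref{profile}, \eqref{quant}, and \eqref{sign} give
$$
H(b)\le\Bigl(\frac{g_*}b\Bigr)^{1/2}\Bigl(-\frac c\omega+C\Bigr).
$$
The right side is negative for small $\omega$, which is impossible. This proves the claim.

By \eqref{real}, \eqref{quant}, and \eqref{sign}, $\cos(\omega L_*)\to-1$. Together with $0<\omega L_*<3\pi/2$ and $\sin(\omega L_*)=O(\omega)$, this yields $\omega L_*=\pi+O(\omega)$. Equivalently,
$$
g_*\asymp e^{-\pi/\omega}.
$$
The tightness of $\log g+\pi/\omega$ and the estimate for $\E g^s$ now follow from Lemma \ref{LemMoments}. Finally, $g\le N$ and \eqref{hbounds} imply $H(1)\asymp\E g$. By \eqref{sign}, $\E g\asymp e^{-\pi/(2\omega)}$.
\end{proof}

\end{document}
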